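\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{The Domination Ratio of $k$-Opt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local search is the classical approach to the traveling salesman problem. In this paper, we determine how many tours can be cheaper than a local optimum when the costs are symmetric but otherwise arbitrary. It was known that a $k$-optimal tour on $n$ vertices is no worse than an $\Omega(1/n)$ fraction of all tours. Adapting a pairing argument from house allocation, we show that every $2$-optimal tour is no worse than half of all tours, and that one half is best possible. Our main result is that every $3$-optimal tour is beaten by only an $O(1/n)$ fraction of all tours, which is again tight. For every fixed $k\ge3$, the worst-case fraction is $n^{-\Theta(k)}$.
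\end{abstract}

\section{Introduction}

Finding a cheapest round trip through $n$ cities is one of the most intensively studied problems in combinatorial optimization. In the symmetric \emph{traveling salesman problem} (TSP), every edge of a complete graph has a cost, and one seeks a Hamilton cycle, or \emph{tour}, of least total cost. The classical heuristic is \emph{$k$-Opt} \cite{Cro58,Lin65}, which keeps exchanging up to $k$ edges as long as this makes the tour cheaper. The tours at which it stops are called \emph{$k$-optimal}.

For general costs, a $k$-optimal tour can be arbitrarily more expensive than an optimal one \cite{PS78}. Glover and Punnen \cite{GP97} proposed to judge a heuristic by the rank of its output instead. A heuristic has \emph{domination ratio} $r$ if its output is always at least as good as an $r$ fraction of all tours. This measure separates well-known methods. For example, the greedy and nearest neighbor heuristics may return the unique worst tour \cite{GYZ02}, whereas Punnen, Margot, and Kabadi \cite{PMK03} proved in 2003 that 2-Opt, 3-Opt, and the Lin--Kernighan heuristic have domination ratio at least $1/(n-1)$. To our knowledge, the order of this bound has not been improved for any fixed $k$. It has thus remained open whether a locally optimal tour can be beaten by almost all tours, by a constant fraction of them, or only by a vanishing fraction.

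A question of the same form was recently answered in house allocation. Brandt, Chen, Dong, Lederer, and Schlenga \cite[Proposition~1]{BCD+26} showed that a Pareto-optimal assignment loses a majority vote against at most half of all assignments. Their proof uses only that no two agents want to swap houses. It pairs the competitor obtained from a permutation with the one obtained from the inverse permutation, and it matches every agent who gains in the first with an agent who loses in the second. A condition on swaps thereby controls exponentially many competitors that are far away. We use this idea to settle the question for the TSP.

\subsection*{Contribution}

Let $\beta_k(n)$ be the largest fraction of tours that can be strictly cheaper than a $k$-optimal tour on $n$ vertices. Then $1-\beta_k(n)$ is the domination ratio of $k$-Opt with an arbitrary starting tour, and the earlier bound reads $\beta_k(n)\le1-\Omega(1/n)$. We prove that
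\[
\beta_2(n)=\tfrac12-o(1),\qquad \beta_3(n)=\Theta(1/n),\qquad n^{-(2k+3)}\le\beta_k(n)\le n^{-k/8},
\]
where the last statement holds for every fixed $k\ge3$ and all large $n$.

The upper bound for $k=2$ is a direct transfer of the pairing argument. Our main result is the case $k=3$, in which the domination ratio jumps from one half to almost one. Here we pair edges within a single competitor. An edge on which the competitor saves a lot is matched with a second edge, and a $3$-exchange shows that the two together save little. The remaining edges are handled by concentration.

Lastly, one does not need to wait for a local optimum. With best-improvement steps, $k$-Opt meets these guarantees after polynomially many iterations.

\subsection*{Related Work}

Earlier bounds for local search compare a tour with the average cost of all tours. A $2$-optimal tour is no worse than average \cite{Gro92,PMK03}, and Hamilton decompositions show that such a tour is no worse than an $\Omega(1/n)$ fraction of all tours \cite{Rub73}. The average alone cannot give more, because it may be dominated by a single expensive edge.

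Larger domination ratios have been obtained by algorithms designed for this purpose. Answering a question from \cite{AGK04}, K\"uhn and Osthus \cite{KO13} proved a decomposition theorem which shows that an algorithm of Gutin and Yeo \cite{GY01} has ratio $1/2-o(1)$, even for asymmetric costs. K\"uhn, Osthus, and Patel \cite{KOP16} achieved $1-n^{-1/29}$ for costs in $\{0,1\}$. These results construct one good tour and say nothing about local optima. Other analyses of $k$-Opt concern its approximation ratio on metric instances and its running time, which can be exponential \cite{CKT99,ERV14}.

Three of our ingredients have precursors besides \cite{BCD+26}. Inequality~\eqref{eq:pair} was used by Monnot, Paschos, and Toulouse \cite{MPT03}, with $S$ an optimal tour, to bound the differential approximation ratio of 2-Opt. Gutin and Patel \cite{GP16} showed that costs with small alternating sums on $4$-cycles are close to zero after subtracting vertex potentials. Lemma~\ref{lem:structure} starts from a version of this principle that tolerates outliers of any size. Finally, Lemma~\ref{lem:tail} is an instance of the size-bias method for concentration \cite{GG11,AB15}.

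\section{Preliminaries}

Let $V$ be a set of $n\ge5$ \emph{vertices}, and call every pair of distinct vertices an \emph{edge}. A \emph{cost function} assigns a real number $c(u,v)=c(v,u)$ to each edge. Costs may be negative and need not satisfy the triangle inequality. We view tours as sets of edges and write $c(F)$ for the total cost of an edge set $F$. A tour $S$ \emph{beats} a tour $T$ if $c(S)<c(T)$. The tour $T$ is \emph{$k$-optimal} if it is not beaten by any tour $S$ with $|T\setminus S|\le k$.

Given numbers $p_u$ for $u\in V$, we may replace each $c(u,v)$ by $c(u,v)-p_u-p_v$. We call this \emph{subtracting potentials}. It changes the costs of all tours by the same amount and hence preserves all comparisons.

Whenever a tour $T$ is fixed, we let $V=\mathbb Z_n$ such that the edges of $T$ are $\{i,i+1\}$, and we write $t_i=c(i,i+1)$. For $i\ne j$, reversing the segment $i+1,\dots,j$ changes the cost by
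\begin{equation}\label{eq:two}
\Delta(i,j)=c(i,j)+c(i+1,j+1)-t_i-t_j .
\end{equation}
The tour $T$ is $2$-optimal if and only if all these numbers are non-negative. A \emph{triple} $(i,j,l)$ consists of three distinct vertices that appear on $T$ in this cyclic order. Reversing both $i+1,\dots,j$ and $j+1,\dots,l$ exchanges at most three edges and changes the cost by
\begin{equation}\label{eq:three}
\Delta(i,j,l)=c(i,j)+c(i+1,l)+c(j+1,l+1)-t_i-t_j-t_l .
\end{equation}
These moves allow us to prescribe new neighbors for both ends of an edge.

\begin{lemma}\label{lem:reconnect}
Let $\{u,u'\}$ be an edge of a tour $U$, and let $x,y\notin\{u,u'\}$ be distinct. There are edges $\{x,x'\},\{y,y'\}\in U$ such that deleting $\{u,u'\},\{x,x'\},\{y,y'\}$ and then adding $\{u,x\},\{u',y\},\{x',y'\}$ yields a tour.
\end{lemma}
\begin{proof}
Number the vertices along $U$ such that $u'=u+1$. If $(u,x,y)$ is a triple, use its move, with $x'=x+1$ and $y'=y+1$. Otherwise, $(x,u,y-1)$ is a triple, and we use its move, with $x'=x+1$ and $y'=y-1$.
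\end{proof}

All probabilities refer to a uniformly random tour $S$ with a uniformly random orientation. Oriented edges are called \emph{arcs}, and a \emph{path system} is a set of arcs that forms vertex-disjoint directed paths. For a path system $A$ with $r$ arcs, contracting the paths shows that
\begin{equation}\label{eq:prob}
\Pr[A\subseteq S]=\frac1{(n-1)(n-2)\cdots(n-r)} .
\end{equation}

\section{Pairing Tours}

We start with $2$-optimal tours. The partner of a tour $S$ is its \emph{shift} $S+1=\{\{i+1,j+1\}\colon\{i,j\}\in S\}$, which is again a tour. It takes the place of the inverse permutation in \cite{BCD+26}.

\begin{theorem}\label{thm:two}
It holds that $\beta_2(n)\le1/2$ for all $n$, and $\beta_2(n)\to1/2$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Let $T$ be $2$-optimal and let $S$ be any tour. Every vertex lies on two edges of $S$, so summing \eqref{eq:two} over these edges gives
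\begin{equation}\label{eq:pair}
c(S)+c(S+1)-2c(T)=\sum_{\{i,j\}\in S}\Delta(i,j)\ge0 .
\end{equation}
Hence, the shift maps the tours that beat $T$ injectively to tours that do not. This proves the upper bound.

For the lower bound, fix $r\ge1$ and let $n$ be large. Set $c(i,i+s)=(-1)^i$ for $i\in\{0,\dots,n-1\}$ and $s\in\{2,\dots,r+1\}$, and let all other edges cost $0$. Then $c(T)=0$. The shift of a negative edge is a positive edge, so $T$ is $2$-optimal.

Let $X^+$ and $X^-$ count the positive and negative edges of $S$. There are $rn/2+O(1)$ edges of each sign, and at most $2r$ of them meet any vertex. For fixed $a,b$, consider the sequences of $a$ distinct positive and $b$ distinct negative edges. There are $(1+o(1))(rn/2)^{a+b}$ of them, and all but $O(n^{a+b-1})$ form a matching. By \eqref{eq:prob}, such a matching lies in $S$ with probability $(1+o(1))(2/n)^{a+b}$, and no other set of $a+b$ edges is more likely. The joint factorial moments of $X^+$ and $X^-$ thus tend to $r^{a+b}$, so these variables converge in distribution to two independent Poisson variables with mean $r$. Consequently, $\Pr[X^+<X^-]\to(1-q_r)/2$, where $q_r$ is the probability that the two Poisson variables are equal. The claim follows since $q_r\to0$ as $r\to\infty$.
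\end{proof}

\section{Larger Exchanges}

Pairing each tour with one other tour cannot yield a bound below one half. We now show that much smaller bounds hold as soon as three edges may be exchanged.

\subsection{The 3-Opt Heuristic}

We first note that $3$-exchanges can overlook a single cheap edge.

\begin{example}\label{ex:three}
Let $n\ge30$, $m=\lfloor n/3\rfloor$, $X=\{8,\dots,m+7\}$, and $Y=\{m+9,\dots,2m+8\}$. Set $c(1,5)=-1$. An edge outside $T$ that meets $\{0,2,4,6\}$ costs $1$, unless it joins $0$ or $2$ to $X$, or joins $4$ or $6$ to $Y$. All other edges cost $0$. A tour beats $T$ if and only if it contains $\{1,5\}$ and no edge of cost $1$.

Suppose that such a tour has at most three edges outside $T$. Its symmetric difference with $T$ is then an alternating closed trail of the form $5,1,u,v,5$ or $5,1,u,x,y,v,5$, with $u\in\{0,2\}$ and $v\in\{4,6\}$. In the first case, the new edge $\{u,v\}$ costs $1$. In the second case, we need $x\in X$, $y\in Y$, and $\{x,y\}\in T$, which is impossible. Hence, $T$ is $3$-optimal.

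On the other hand, $S$ beats $T$ if it contains the arc $(1,5)$, the neighbors of $0$ and $2$ are four distinct vertices of $X$, and the neighbors of $4$ and $6$ are four distinct vertices of $Y$. By \eqref{eq:prob}, this has probability at least $(m-3)^8/n^9=\Omega(1/n)$.
\end{example}

Our main result states that no instance is worse by more than a constant factor. The complete proof is given in Appendix~\ref{app:three}.

\begin{theorem}\label{thm:three}
It holds that $\beta_3(n)=\Theta(1/n)$.
\end{theorem}
\begin{proof}[Proof sketch]
For a parameter $L$, we choose a threshold $\tau$ such that roughly an $L/n$ fraction of the moves raise the cost by more than $\tau$. After subtracting potentials, all but $O(Ln)$ edges have cost $O(\tau)$ in absolute value. Edges of cost far below $-\tau$, which we call exceptional, occur only at $O(L)$ special vertices.

Next, we truncate all costs at $O(\tau)$. Nearly all moves remain non-improving. Averaging over them shows that the truncated cost of a random tour exceeds that of $T$ by $\Omega(L\tau)$, except with probability $e^{-\Omega(L)}$.

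Truncation ignores what $S$ saves on exceptional edges, and these savings are unbounded. We therefore pair the arc of $S$ that leaves $u$ with the arc of $S$ that enters $u+1$. By Lemma~\ref{lem:reconnect}, both arcs can be inserted into $T$ with one $3$-exchange. Together they cost at least $t_u-O(\tau)$, provided that the other edges of this exchange are typical. This proviso fails next to some special vertex with probability $O(L^2/n)$.

A tour that beats $T$ must thus meet one of two unlikely events for every $L$. Considering the least $L$ for which the first event does not occur leads to the bound $\sum_L O(L^2/n)e^{-\Omega(L)}=O(1/n)$.
\end{proof}

\begin{remark}
The upper bound does not depend on how the tour was found. It applies to every heuristic whose output is $3$-optimal, such as the version of the Lin--Kernighan heuristic \cite{LK73} described in \cite[Section~21.3]{KV18}.
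\end{remark}

\subsection{The $k$-Opt Heuristic}

For larger $k$, an improvement can be hidden on $O(k)$ vertices.

\begin{example}\label{ex:k}
Let $k\ge3$ and $n\ge2k+4$. Consider the matchings
\begin{align*}
P&=\{\{2i,2i+1\}\colon0\le i\le k+1\},\\
M_0&=\{\{2i-1,2i\}\colon1\le i\le k+1\},\\
M_1&=\{\{1,3\},\{2k,2k+2\}\}\cup\{\{2i,2i+3\}\colon1\le i\le k-1\}.
\end{align*}
The tour $T$ contains $P\cup M_0$ and avoids $M_1$. The set $M_0\cup M_1$ is a single cycle, and $P\cup M_1$ is the path $0,1,3,2,5,4,\dots,2k+1,2k,2k+2,2k+3$. Let the edges of $P$ cost $-3k$, let $\{1,3\}$ cost $-3/2$, and let the other edges of $M_0\cup M_1$ cost $-1$. All remaining edges cost $0$.

A tour that omits an edge of $P$ does not beat $T$, as $3k>k+3/2$. A tour that contains $P$ meets $M_0\cup M_1$ in a matching, so it beats $T$ if and only if it contains $M_1$. Since $|M_1|=k+1$, the tour $T$ is $k$-optimal. By \eqref{eq:prob}, it is beaten by at least an $n^{-(2k+3)}$ fraction of all tours.
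\end{example}

Conversely, a $k$-exchange can insert about $k/4$ exceptional edges at once, and a random tour rarely contains more than that. This yields the following theorem, which is proved in Appendix~\ref{app:k}.

\begin{theorem}\label{thm:k}
For every fixed $k\ge3$ and all sufficiently large $n$, it holds that $n^{-(2k+3)}\le\beta_k(n)\le n^{-k/8}$.
\end{theorem}

\subsection{Speed of Convergence}

A \emph{best-improvement step} moves from $T$ to a cheapest tour $S$ with $|T\setminus S|\le k$. Punnen et al.\ \cite{PMK03} showed that local search reaches the average cost in polynomially many steps. The same is true for our guarantees.

\begin{proposition}\label{prop:steps}
Let $k\ge2$, and let all costs be integers of absolute value at most $W\ge1$. After more than $\frac n2\ln(2nW)$ best-improvement steps, the current tour is beaten by at most a $\beta_k(n)$ fraction of all tours.
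\end{proposition}
\begin{proof}
Let $q$ be the least integer such that more than a $\beta_k(n)$ fraction of all tours cost at most $q$. It suffices to reach cost at most $q$. Suppose that the current tour $T$ costs more, and let $g$ be the gain of the next step.

Any other tour has at least two edges outside $T$. Thus, $T$ becomes $k$-optimal if we add $g/2$ to the cost of every edge outside $T$. No tour becomes more expensive by more than $ng/2$, so the definition of $\beta_k(n)$ implies that $q+ng/2\ge c(T)$. The step therefore multiplies the gap $c(T)-q$ by at most $1-2/n$. This gap is an integer and initially at most $2nW$, which proves the claim.
\end{proof}

\section{Conclusion and Future Work}

We have determined the asymptotic domination ratio of $k$-Opt for the symmetric TSP. It is one half for $k=2$ and one for all $k\ge3$. For $k=3$, we found the exact order of the fraction of cheaper tours.

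For $k\ge4$, our bounds determine the exponent of this fraction only up to a constant factor, and it would be interesting to find its exact value. The constant in Theorem~\ref{thm:three} is very large, so a bound that is useful for moderate $n$ requires further work. Finally, our moves reverse segments of the tour. The corresponding question for asymmetric costs remains open.

\appendix

\section{Proof of Theorem \ref{thm:three}}\label{app:three}

We divide the proof into four lemmas. The first is a general concentration bound. The second describes the costs around a $3$-optimal tour, and the last two compare this tour with a random one. Throughout this appendix, $n$ is sufficiently large, and $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants.

\begin{lemma}\label{lem:tail}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For every path system $A$ with $r\le2$ arcs, there is a map $\varphi_A$ such that $\varphi_A(S)$ is uniformly distributed on the oriented tours containing $A$ and has at most $3r$ edges outside $S$.
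\item Let $w$ assign a number in $[0,1]$ to each edge. If $M\ge\E\,w(S)$ and $0<s\le2M$, then
\[
\Pr\bigl[\,|w(S)-\E\,w(S)|\ge s\,\bigr]\le2\exp\bigl(-s^2/(12M)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), delete the $r$ heads of the arcs in $A$ from $S$ and close the gaps. This gives a uniformly random cyclic order of the other vertices and creates at most $r$ new edges. Now insert each path of $A$ behind its first vertex. This is a bijection onto the oriented tours containing $A$, and it creates at most $2r$ further edges.

For (ii), let $\mu=\E\,w(S)$ and $\psi(\lambda)=\E\,e^{\lambda w(S)}$. Summing over all arcs $a$, we get from (i) that
\[
\psi'(\lambda)=\sum_a\frac{w(a)}{n-1}\,\E\,e^{\lambda w(\varphi_{\{a\}}(S))}.
\]
Since $w(\varphi_{\{a\}}(S))\le w(S)+3$, we have $\psi'(\lambda)\le\mu e^{3\lambda}\psi(\lambda)$ for $\lambda\ge0$, and the reverse inequality for $\lambda\le0$. In both cases, integration gives $\ln\psi(\lambda)\le\mu(e^{3\lambda}-1)/3$. For $|\lambda|\le1/3$, this is at most $\lambda\mu+3\lambda^2M$. The claim follows from Markov's inequality with $\lambda=\pm s/(6M)$.
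\end{proof}

From now on, $T$ is a fixed $3$-optimal tour. For a triple $(i,j,l)$, define
\begin{align*}
\Gamma(i,j,l)&=\Delta(i,j,l)+\Delta(j,l),\\
\Phi(i,j,l)&=\Delta(i,j,l)-\Delta(j,l)=c(i,j)+c(i+1,l)-c(j,l)-t_i .
\end{align*}
Neither quantity changes when potentials are subtracted. Since both moves are non-improving, we have $|\Phi(i,j,l)|\le\Gamma(i,j,l)$.

Let $d=\lceil\sqrt n\,\ln^2n\rceil$, and let $L$ be an integer with $1\le L\le\ln^2n$. Note that $Ld=o(n)$ and $Ln=o(d^2)$. Let $\tau\ge0$ be the $(Ln^2)$-th largest value of $\Gamma$, counted with multiplicity. At most $Ln^2$ triples have $\Gamma>\tau$, and
\[
G:=\frac1{n^2}\sum_{(i,j,l)}\min\{\Gamma(i,j,l),\tau\}\ \ge\ L\tau .
\]

The next lemma classifies each vertex as \emph{special} or \emph{ordinary} and each edge as \emph{heavy} or \emph{light}. Given such a classification, a vertex $x$ is \emph{safe} if $x-1$, $x$, and $x+1$ are ordinary. An ordered pair $(x,y)\in V^2$ is \emph{compatible} if $x$ and $y$ are safe, their distance on $T$ is at least $3$, and all four edges $\{x\pm1,y\pm1\}$ are light. An edge is \emph{exceptional} if its cost is less than $-47\tau$.

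\begin{lemma}\label{lem:structure}
One can subtract potentials and classify the vertices and edges such that the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item There are $O(L)$ special vertices, $O(Ln)$ heavy edges, and $O(Ln)$ incompatible pairs.
\item Every light edge $f$ has $|c(f)|\le4\tau$, and the sum of $|c(f)|$ over all light edges is $O(nG)$.
\item There are $O(Ld)$ exceptional edges, and each of them contains a special vertex.
\item For every set $Z$ of at most $d/2$ vertices and all $u,u'\in Z$, there is a compatible pair $(x,y)$ with $x,y\notin Z$, $c(u,x)\le4\tau$, and $c(u',y)\le4\tau$.
\item If $(x,y)$ is compatible and $x,y\notin\{u,u+1\}$, then $c(u,x)+c(u+1,y)\ge t_u-30\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed in three steps.\medskip

\noindent\textbf{Step 1: Most edges have small cost.}
For a set $Q$ of four vertices, let $\Gamma(Q)$ be the maximum of $\Gamma$ over the triples in $Q$. If its vertices appear in the cyclic order $w,x,y,z$, then
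\begin{align*}
c(w,x)+c(y,z)-c(w,y)-c(x,z)&=\Phi(w,x,z)-\Phi(w,y,z),\\
c(x,y)+c(z,w)-c(w,y)-c(x,z)&=\Phi(x,y,w)-\Phi(x,z,w).
\end{align*}
Hence, the costs of any two perfect matchings of $Q$ differ by at most $4\Gamma(Q)$.

Each triple lies in fewer than $n$ sets $Q$. Thus, at most $Ln^3$ sets have $\Gamma(Q)>\tau$, and $\sum_Q\min\{\Gamma(Q),\tau\}\le n^3G$. A uniformly random edge lies in a given $Q$ with probability $O(n^{-2})$. By Markov's inequality, there is an edge $\{a,b\}$ such that only $O(Ln)$ sets $Q\supseteq\{a,b\}$ have $\Gamma(Q)>\tau$ and, at the same time, $\sum_{Q\supseteq\{a,b\}}\min\{\Gamma(Q),\tau\}=O(nG)$.

Subtract the potentials $p_a=p_b=0$ and $p_u=\frac12\bigl(c(u,a)+c(u,b)-c(a,b)\bigr)$ for $u\notin\{a,b\}$. For $u,v\notin\{a,b\}$, the new cost of $\{u,v\}$ is the average of two differences between perfect matchings of $\{u,v,a,b\}$. Its absolute value is therefore at most $4\Gamma(\{u,v,a,b\})$. Call $\{u,v\}$ light if it is disjoint from $\{a,b\}$ and $\Gamma(\{u,v,a,b\})\le\tau$, and heavy otherwise. Then (ii) holds, and there are $O(Ln)$ heavy edges.\medskip

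\noindent\textbf{Step 2: Very cheap edges meet few vertices.}
Let $K$ contain the vertices that lie on more than $n/10$ heavy edges or are the first entry of more than $n^2/10$ triples with $\Gamma>\tau$. Then $|K|=O(L)$. Call $u$ special if $\{u-1,u,u+1\}$ meets $K$, and ordinary otherwise.

Suppose that $i,i+1\notin K$, and consider the $(n-1)(n-2)/2$ triples $(i,j,l)$. Each of the conditions ``$\Gamma(i,j,l)>\tau$'', ``$\{i,j\}$ is heavy'', and ``$\{i+1,l\}$ is heavy'' holds for at most $n^2/10$ of them. The edge $\{j,l\}$ is heavy for $O(Ln)$ of them. Some triple avoids all four conditions, and the formula for $\Phi$ then shows that $|t_i|\le13\tau$. In particular, this bound holds for both edges of $T$ at an ordinary vertex.

Now let $u$ and $v$ be distinct ordinary vertices. We claim that $c(u,v)\ge-47\tau$. This is clear if $v=u+1$, so assume otherwise. Choose an ordinary vertex $y\notin\{u,u+1\}$ at distance at least $3$ from $v$ such that $\{u+1,y\}$ and all four edges $\{v\pm1,y\pm1\}$ are light. Since $u+1,v\pm1\notin K$, these requirements exclude only $n/2+O(L)$ vertices. Apply Lemma~\ref{lem:reconnect} to the edge $\{u,u+1\}$ of $T$ and the vertices $v$ and $y$. As $T$ is $3$-optimal, we obtain
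\[
c(u,v)\ge t_u+c(v,v')+c(y,y')-c(u+1,y)-c(v',y')\ge-39\tau-8\tau=-47\tau .
\]

\noindent\textbf{Step 3: Adjusting the special vertices.}
We subtract potentials a second time. Ordinary vertices get potential $0$. The potential of a special vertex $u$ is the $d$-th smallest value of $c(u,x)$ among the safe vertices $x$. We also declare all edges at special vertices heavy. Costs between ordinary vertices do not change, so (ii) remains true. There are still $O(Ln)$ heavy edges, and $O(L)$ vertices are unsafe. This gives (i).

By Step 2, every exceptional edge contains a special vertex. A special vertex has fewer than $d$ negative edges to safe vertices and $O(L)$ edges to unsafe ones. This gives (iii).

Every vertex $u$ has at least $d$ safe vertices $x$ with $c(u,x)\le4\tau$. For special $u$, this holds by the choice of the potential, and for ordinary $u$, it holds because $u\notin K$. In (iv), we thus have at least $d^2/4$ candidate pairs. Only $O(Ln)=o(d^2)$ of them are incompatible, which proves (iv).

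Finally, in the situation of (v), Lemma~\ref{lem:reconnect} and $3$-optimality show that
\[
c(u,x)+c(u+1,y)\ge t_u+c(x,x')+c(y,y')-c(x',y').
\]
The edges $\{x,x'\}$ and $\{y,y'\}$ belong to $T$ and join ordinary vertices, and $\{x',y'\}$ is light. The right-hand side is therefore at least $t_u-30\tau$.
\end{proof}

For the given $L$, we work from here on with the costs provided by Lemma~\ref{lem:structure}. Statements (iv) and (v), applied with $Z=\{u,u+1\}$, imply that $t_u\le38\tau$ for all $u$. Moreover, (iii), \eqref{eq:prob}, and a union bound show for $1\le j\le n/2$ that
\begin{equation}\label{eq:few}
\Pr[S\text{ has at least $j$ exceptional edges}]\le\bigl(O(Ld/n)\bigr)^j .
\end{equation}
We define the truncated costs and the \emph{surplus} of a tour $S$ by
\[
\tilde c(f)=\min\{\max\{c(f),-47\tau\},300\tau\},\qquad
\tilde t_i=\max\{t_i,-300\tau\},\qquad
\sigma(S)=\tilde c(S)-\sum_i\tilde t_i .
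\]
Note that $\tilde t_i$ may differ from $\tilde c(i,i+1)$.

\begin{lemma}\label{lem:surplus}
There is an absolute constant $L_0$ such that, if $L\ge L_0$, every path system $A$ with at most two arcs satisfies
\[
\Pr[\sigma(S)<L\tau/4\mid A\subseteq S]\le4e^{-\Omega(L)} .
\]
\end{lemma}
\begin{proof}
If $\tau=0$, then $\sigma$ is identically zero and the event is empty. So let $\tau>0$. Define $\tilde\Delta$ and $\tilde\Gamma$ like $\Delta$ and $\Gamma$, using $\tilde c$ and $\tilde t$ in \eqref{eq:two} and \eqref{eq:three}. We estimate $\sum\tilde\Gamma$ in two ways.

First, consider a triple for which none of $\{i,j\}$, $\{i+1,l\}$, $\{j,l\}$, and $\{j+1,l+1\}$ is exceptional. Each of the six signed terms of $\tilde\Delta(i,j,l)$ is at least $-47\tau$, and a term that was changed by the truncation equals $300\tau$. Hence, $\tilde\Delta(i,j,l)\ge\min\{\Delta(i,j,l),\tau\}$. The same argument applies to $\tilde\Delta(j,l)$, so $\tilde\Gamma\ge\min\{\Gamma,\tau\}$ for this triple. There are only $O(Ldn)=O(n^2)$ other triples, and $|\tilde\Gamma|=O(\tau)$ for each of them. Therefore,
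\[
\sum_{(i,j,l)}\tilde\Gamma(i,j,l)\ge n^2G-O(n^2\tau).
\]

Second, we count how often each term occurs. A given edge equals $\{i,j\}$ for exactly $n-2$ triples, and the same holds for $\{j,l\}$ and for $\{j+1,l+1\}$. The latter edge appears twice in $\tilde\Gamma$. For an edge $\{u,v\}\notin T$, there are $(v-u)\bmod n$ triples with $(i+1,l)=(u,v)$, and hence $n$ triples with $\{i+1,l\}=\{u,v\}$. Thus, $\tilde c(f)$ has coefficient $5n-8$ if $f\notin T$ and coefficient $O(n)$ if $f\in T$. Each $\tilde t_i$ has coefficient $-5(n-1)(n-2)/2$. All truncated costs are $O(\tau)$ in absolute value, and $\E\,\tilde c(S)=\frac2{n-1}\sum_f\tilde c(f)$. It follows that
\[
\sum_{(i,j,l)}\tilde\Gamma(i,j,l)=5n\sum_f\tilde c(f)-\frac52n^2\sum_i\tilde t_i+O(n^2\tau)=\frac52n^2\,\E\,\sigma(S)+O(n^2\tau).
\]
Together, the two estimates give $\E\,\sigma(S)\ge\frac25G-O(\tau)$.

By Lemma~\ref{lem:structure}(i) and (ii), we have $\sum_f|\tilde c(f)|=O(nG)+O(Ln\tau)=O(nG)$. We apply Lemma~\ref{lem:tail}(ii) to the positive part and to the negative part of $\tilde c/(300\tau)$, with $s=G/(6000\tau)$ and with $M$ a sufficiently large constant multiple of $G/\tau$. Except with probability $4e^{-\Omega(G/\tau)}\le4e^{-\Omega(L)}$, we get
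\[
\sigma(S)\ge\E\,\sigma(S)-\frac G{10}\ge\frac3{10}L\tau-O(\tau).
\]
Replacing $S$ by $\varphi_A(S)$ changes the surplus by $O(\tau)$. If $L_0$ is large enough, the resulting value is still at least $L\tau/4$. The claim now follows from Lemma~\ref{lem:tail}(i).
\end{proof}

The next lemma returns from truncated to actual costs.

\begin{lemma}\label{lem:absorb}
Let $S$ be a tour with $\sigma(S)\ge L\tau/4$, and let $0\le s\le L/2520$. Suppose that $F\subseteq S$ contains all exceptional edges of $S$, that $R\subseteq T$, that $|F|,|R|\le s$, and that $c(F)\ge c(R)-30s\tau$. Then $S$ does not beat $T$.
\end{lemma}
\begin{proof}
We have $c(f)\ge\tilde c(f)$ for every edge $f$ that is not exceptional, and $\tilde c(F)\le300s\tau$. Hence, $c(S)\ge c(F)+\tilde c(S)-300s\tau$. Similarly, $t_i\le\tilde t_i$ and $\tilde t_i\ge-300\tau$ imply that $c(T)\le c(R)+\sum_i\tilde t_i+300s\tau$. Subtracting gives $c(S)-c(T)\ge\sigma(S)-630s\tau\ge0$.
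\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The lower bound is Example~\ref{ex:three}. For the upper bound, we may assume that $L_0$ is an integer with $L_0\ge10^5$, and we let $L_1=\lfloor\ln^2n\rfloor$. For each integer $L\in[L_0,L_1]$, we define two events in terms of the costs and the classification that belong to $L$.

Let $D_L$ be the event that $\sigma(S)<L\tau/4$ or $S$ has more than $L/5040$ exceptional edges. For every path system $A$ with at most two arcs,
\begin{equation}\label{eq:D}
\Pr[D_L\mid A\subseteq S]\le5e^{-\Omega(L)} .
\end{equation}
Indeed, the first part of $D_L$ is covered by Lemma~\ref{lem:surplus}. If $\varphi_A(S)$ has more than $L/5040$ exceptional edges, then $S$ has at least $\lceil L/5040\rceil-6=\Omega(L)$ of them, and \eqref{eq:few} applies.

For a vertex $u$, let $x_u$ be the successor of $u$ on $S$, and let $y_u$ be the predecessor of $u+1$ on $S$. We call the arcs $(u,x_u)$ and $(y_u,u+1)$ \emph{partners}. Let $I$ be the set of the $O(L)$ vertices $u$ such that $u$ or $u+1$ is special, and let $B_L$ be the event that $(x_u,y_u)$ is incompatible for some $u\in I$. Prescribing $(x_u,y_u)=(u+1,u)$ fixes one arc of $S$, and prescribing any other possible value fixes two. By Lemma~\ref{lem:structure}(i) and \eqref{eq:prob}, $B_L$ is thus a union of events $\{A\subseteq S\}$ with $|A|\le2$ whose probabilities sum to
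\[
O(L)\cdot\bigl(O(1/n)+O(Ln)\cdot O(1/n^2)\bigr)=O(L^2/n).
\]
Together with \eqref{eq:D}, this shows that
\begin{equation}\label{eq:B}
\Pr[B_{L_0}]=O(1/n)\qquad\text{and}\qquad\Pr[B_L\cap D_{L-1}]\le O(L^2/n)\,e^{-\Omega(L)}\quad\text{for }L>L_0 .
\end{equation}

We claim that $S$ does not beat $T$ if neither $B_L$ nor $D_L$ occurs. In this case, for each $u\in I$, the vertices $u$ and $u+1$ are unsafe, whereas $x_u$ and $y_u$ are safe. The arc $(u,x_u)$ hence has an unsafe tail and a safe head, and the reverse holds for its partner. In particular, the $2|I|$ arcs obtained from $I$ are distinct. They include all arcs of $S$ at special vertices, and thus all exceptional edges of $S$.

Let $J$ contain those $u\in I$ for which at least one of the two partners is exceptional. Then $|J|\le L/5040$. Let $F$ consist of both partners for each $u\in J$, and let $R=\{\{u,u+1\}\colon u\in J\}$. Summing Lemma~\ref{lem:structure}(v) over $J$ gives $c(F)\ge c(R)-30|J|\tau$. The claim follows from Lemma~\ref{lem:absorb} with $s=2|J|$.

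Now suppose that $S$ beats $T$. This does not depend on the potentials, so $B_L$ or $D_L$ occurs for every $L\in[L_0,L_1]$. If $D_{L_1}$ does not occur, consider the least $L$ for which $D_L$ does not occur. Then $B_L$ occurs, and either $L=L_0$ or $D_{L-1}$ occurs as well. By \eqref{eq:D} and \eqref{eq:B},
\[
\Pr[S\text{ beats }T]\le5e^{-\Omega(\ln^2n)}+O(1/n)+\sum_{L>L_0}O(L^2/n)\,e^{-\Omega(L)}=O(1/n).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:k}}\label{app:k}

The lower bound is Example~\ref{ex:k}. For the upper bound, fix $k\ge3$, let $n$ be large in terms of $k$, and let $T$ be $k$-optimal. Since $T$ is also $3$-optimal, we can use the results of Appendix~\ref{app:three} with $L=\lfloor\ln^2n\rfloor$. Let $j=\lfloor k/4\rfloor$. We first show that any $j$ edges of a tour can be inserted into $T$ at little extra cost.

\begin{lemma}\label{lem:insert}
Let $F$ be a set of at most $j$ edges that form vertex-disjoint paths. There is a tour $U\supseteq F$ with $|T\setminus U|\le4j$ such that every edge of $U$ outside $T\cup F$ costs at most $4\tau$.
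\end{lemma}
\begin{proof}
Start with $U=T$ and process the maximal paths $v_0,\dots,v_r$ of $F$ one at a time. Delete $v_1,\dots,v_{r-1}$ from $U$ and close the gaps. If $v_0$ and $v_r$ are not adjacent, make them adjacent by a $2$-exchange. Then replace the edge $\{v_0,v_r\}$ by the path. Every edge that $U$ loses has an end on this path, so the paths inserted earlier survive. Moreover, $U$ loses at most $2(r-1)+2=2r$ edges and gains at most $r$ edges outside $F$. At the end, $F\subseteq U$ and $|T\setminus U|\le2j$, and at most $j$ edges of $U$ lie outside $T\cup F$.

We replace the latter edges one at a time. Given such an edge $\{u,u'\}$, let $Z$ contain the ends of all edges in $F$ and in the current symmetric difference of $U$ and $T$. Then $u,u'\in Z$ and $|Z|=O(k)\le d/2$. Choose $(x,y)$ by Lemma~\ref{lem:structure}(iv) and apply Lemma~\ref{lem:reconnect} to $U$. Since $x,y\notin Z$, the deleted edges $\{x,x'\}$ and $\{y,y'\}$ belong to $T\setminus F$. By compatibility, $\{x',y'\}$ is light, so all three added edges cost at most $4\tau$. Each of the at most $j$ replacements removes at most two further edges of $T$, which proves the lemma.
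\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $S$ be a tour with $\sigma(S)\ge L\tau/4$ whose set $F$ of exceptional edges has size at most $j$. Let $U$ be the tour given by Lemma~\ref{lem:insert}. Since $|U\setminus T|=|T\setminus U|\le4j\le k$ and $T$ is $k$-optimal,
\[
c(T\setminus U)\le c(U\setminus T)\le c(F\setminus T)+16j\tau .
\]
Let $R$ be the union of the disjoint sets $T\setminus U$ and $T\cap F$. Then $|R|\le5j$ and $c(F)\ge c(R)-16j\tau$. For large $n$, we have $5j\le L/2520$, so $S$ does not beat $T$ by Lemma~\ref{lem:absorb} with $s=5j$.

A tour that beats $T$ therefore has surplus less than $L\tau/4$ or at least $j+1$ exceptional edges. Lemma~\ref{lem:surplus} with $A=\emptyset$ and \eqref{eq:few} give
\[
\Pr[S\text{ beats }T]\le4e^{-\Omega(\ln^2n)}+\bigl(O(n^{-1/2}\ln^4n)\bigr)^{j+1}\le n^{-(j+1)/2+o(1)} .
\]
Since $(j+1)/2\ge(k+1)/8$, this is at most $n^{-k/8}$ for all sufficiently large $n$.
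\end{proof}

\end{document}
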